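\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\J}{{\bf J}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cZ}{{\cal Z}}
\begin{document}
\title{Exact Bounds on the Resistance and Dynamical Exponents of
Superconductors with Columnar Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transport in the vortex loop model with columnar defects is bounded in
terms of equilibrium quantities. We prove that in every sample and at every
temperature the resistivity perpendicular to the columns, at frequencies
$|\omega|\le k^2$, is at most a numerical constant times the static tilt
susceptibility at small wave number $k$. The transverse Meissner effect thus
forces this resistivity to vanish. At the glass transition static scaling
alone gives $z_\perp\ge 2z_Q$, which is $z_\perp\ge4$ for the anisotropy
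exponent $z_Q=2$. A second inequality gives the same bound at finite current
for the time over which the motion becomes irreversible. A third gives
$z_\parallel\ge 2z_Q$ under one further static assumption.
\end{abstract}
\maketitle

Heavy ion tracks pin flux lines along their entire length and greatly
enlarge the range of fields in which a high temperature superconductor is
useful \cite{civale}. The accepted description, due to Nelson and Vinokur
\cite{nv}, treats the lines as world lines of two-dimensional bosons in a
random potential \cite{fwgf}. Below a temperature $T_g$ the bosons are
localized and the lines do not tilt in a weak transverse field. This is the
transverse Meissner effect. The mapping has made the equilibrium transition
accessible to detailed simulation \cite{wsgy}. It does not describe the
motion of the lines in real time, on which the resistance depends.

The critical dynamics has so far been obtained from numerical fits and
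heuristic arguments. Wallin and Girvin \cite{wg} simulated the nonlinear
$I$-$V$ characteristic and found dynamical exponents $z_\perp=6\pm0.5$ and
$z_\parallel=4\pm0.5$ for currents across and along the columns. Lidmar and
Wallin \cite{lw} later found $z=4.6\pm0.3$ in both directions from the linear
resistivity, on lattices of width up to 16, and attributed the earlier values
to a crossover at large current.

It is natural to ask whether the statics puts any exact constraint on the
transport. The closest result we know is that of Masaoka, Soejima, and
Watanabe \cite{msw}, who used an inequality of Gosset and Huang \cite{gh} to
prove $z\ge2$ for local dynamics with detailed balance. Applied along the
columns of a sample of thickness $L_z$, their argument makes the longest
relaxation time at least $L_z^2$, up to logarithms. This does not bound the
resistance. One slow mode suffices for a long relaxation time, whereas a small
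resistance requires every channel for phase slip to be slow. The vortex
liquid, for example, has a diffusive mode with lifetime of order $L_z^2$ and a
nonzero resistivity. Locality bounds on diffusion constants \cite{hartnoll}
involve a local relaxation time, which is unknown at a glass transition.

In this Letter we prove three inequalities, each of which bounds a transport
quantity by an equilibrium average. They hold in finite samples, for any
arrangement of pinning strengths and at any temperature, and assume nothing
about relaxation. Scaling enters only when they are converted into statements
about exponents.

We first recall how the exponents are defined \cite{nv,wg,nr}. The
correlation lengths obey $\xi_\parallel\sim\xi_\perp^{z_Q}$. The value $z_Q=2$
was predicted in Ref.~\cite{fwgf}, and recent estimates lie between 1.8 and 2
\cite{zq}. At $T_g$ a sample of size $L\times L\times L_z$ with
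$L_z\propto L^{z_Q}$ has linear resistances
\begin{equation}
R_\perp=\rho_\perp/L_z\sim L^{-z_\perp},\qquad
R_\parallel=\rho_\parallel L_z/L^2\sim L^{-z_\parallel}.
\label{eq:z}
\end{equation}
A transverse current density $I$ enters through the scaling variable $ILL_z$.
In the nonlinear regime dynamical scaling gives an electric field
$E\sim I^y$, with $y_\perp=(1+z_\perp)/(1+z_Q)$ and
$y_\parallel=(z_Q+z_\parallel)/2$.

We use the model of Refs.~\cite{wg,lw},
\begin{equation}
H=\sum_{\bf r}\Bigl\{\tfrac12\J^2({\bf r})-v({\bf r}_\perp)J_z({\bf r})\Bigr\},
\end{equation}
where $\J$ is an integer field without divergence on the links of a periodic
cubic lattice of volume $\Omega=L^2L_z$, with $L\ge3$. The pinning energies
$v$ are arbitrary. The net number of lines along $z$ is fixed, and the net
number along $x$ and $y$ is zero. We write $\mu(\J)\propto e^{-\beta H}$ for
the equilibrium distribution, $\langle\ \rangle$ for the thermal average,
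$[\ ]$ for the disorder average, $(f,g)=\langle f^*g\rangle$, and
$\|f\|^2=(f,f)$.

Each plaquette $p$ is chosen at random times, at unit rate, and an attempt is
made to add the loop $\partial p$ around it with random sign. Any acceptance
rule obeying detailed balance is allowed. Let $X(t)$ be the net number of
loops added, up to time $t$, on plaquettes normal to the current. Then
$E=\Omega^{-1}d\langle X\rangle/dt$, and the current contributes $-I\Delta X$
to the energy change of a move. The complex resistivity $\rho(\omega)$ is
given by the Kubo formula, Eq.~(\ref{eq:kubo}) below. A transverse current is
taken along $x$.

We now state the three results. In them $C$ is a pure number. The value
$2\times10^6$ suffices, and we have not tried to reduce it.

(A) Let $K_\ell=\sum_{x,y}J_y(x,y,\ell)$ be the transverse flux in layer
$\ell$. For $k$ a nonzero multiple of $2\pi/L_z$ the tilt susceptibility is
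\begin{equation}
\chi(k)=\frac{\beta}{\Omega}
\Bigl\langle\Bigl|\sum_\ell e^{ik\ell}K_\ell\Bigr|^2\Bigr\rangle .
\end{equation}
For every such $k$ in $(0,1/6]$,
\begin{equation}
|\rho_\perp(\omega)|\le C\chi(k)\qquad\text{whenever }|\omega|\le k^2 .
\label{eq:A}
\end{equation}

(B) Switch on a transverse current $I$ of any strength at $t=0$, starting
from equilibrium, and define
\begin{equation}
\gamma(I)=-\lim_{t\to\infty}t^{-1}\ln\bigl\langle e^{-\beta IX(t)/2}\bigr\rangle .
\end{equation}
The average is the overlap between the distribution of driven histories and
its time reverse, so $1/\gamma$ is the time needed for the motion to look
irreversible. (For Gaussian voltage noise $\gamma$ would equal
$\beta EI\Omega/4$.) Let $s_\ell$ be a periodic sawtooth with
$s_\ell-s_{\ell+1}=1$ for $\ell$ farther than $L_z/8$ from $0$, rising
linearly in the remaining layers. Put
$\cZ(I)=\langle\exp(\beta I\sum_\ell s_\ell K_\ell)\rangle$, the ratio of the
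partition functions with and without the static transverse field $Is_\ell$.
For $L_z\ge30$,
\begin{equation}
\gamma(I)\le625\,\sinh^2\!\left(
\frac{\operatorname{arccosh}\cZ(I)}{2\lfloor L_z/30\rfloor}\right).
\label{eq:B}
\end{equation}

(C) For a block of consecutive layers let $\phi=\sum{\bf A}\cdot\J$ modulo 1,
summed over the horizontal links of the block. Here $A_y=x/L^2$ for
$0\le x<L$, while $A_x=-y/L$ at $x=L-1$ and $A_x=0$ elsewhere. The circulation
of ${\bf A}$ around each horizontal plaquette is $1/L^2$ modulo 1, so $\phi$
measures the projected area swept out by the lines, in units of $L^2$. Suppose
$\phi$ is to be guessed from the values of $J_z$ on the two faces of the
block. Let $\varepsilon(h)$ be the equilibrium probability that the best guess
is off by more than $1/8$, maximized over blocks of at most $h+1$ layers. If
$h=L_z/M\ge30$ with $M\ge2$ an integer, then
\begin{equation}
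R_\parallel\le C\beta\left\{\frac{L_z^2}{h^4}
+\frac{L_z}{L^2}\,\varepsilon(h)\right\}.
\label{eq:C}
\end{equation}

What do these inequalities imply? Take the infinite volume limit in
Eq.~(\ref{eq:A}) and then let $k\to0$. Any phase with a transverse Meissner
effect, $\chi(k\to0)=0$, has $\rho_\perp(0)=0$. No picture of the creep
mechanism is needed, and the conclusion holds throughout the phase. Above
$T_g$ the resistivity must vanish at least as fast as
$\chi\sim(T-T_g)^{\nu z_Q}$, where $\nu$ is the exponent of $\xi_\perp$.

At $T_g$ static scaling gives $[\chi(k)]=O(k)$ down to $k=2\pi/L_z$. This is
the statement that the bosons have a finite critical conductivity, which has
been measured in this model \cite{wsgy}. Equation (\ref{eq:A}) then gives
$[R_\perp]=O(L_z^{-2})$, with no logarithm, and hence
\begin{equation}
z_\perp\ge2z_Q .
\label{eq:main}
\end{equation}
In an infinite sample the choice $k=|\omega|^{1/2}$ gives
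$[\,|\rho_\perp(\omega)|\,]=O(|\omega|^{1/2})$, whatever the value of $z_Q$.

Reference \cite{wg} raised the possibility that the driven system has
exponents of its own. Result (B) bounds the driven time scale directly. The
field $Is_\ell$ has amplitude $H_\perp\sim IL_z$, and the static scaling
variable of a transverse field is $H_\perp L$ \cite{lw}. By static scaling,
$\cZ$ in a typical sample therefore stays bounded as $L\to\infty$ at fixed
$ILL_z$. Equation (\ref{eq:B}) gives $\gamma=O(L^{-2z_Q})$ at every fixed
value of the scaled current, however far outside the ohmic regime.

For a longitudinal current take $h\approx L_z^{1-\delta}$ in
Eq.~(\ref{eq:C}). In such a block the lines wander a distance
$h^{1/z_Q}\sim L^{1-\delta}$, while a wrong guess requires a fluctuation on
the scale $L$. We therefore expect $[\varepsilon(h)]$ to fall faster than any
power of $L$, for each $\delta>0$. This assumption is purely static, but it is
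not proved here and to our knowledge has not been tested. It gives
$[R_\parallel]=O(L_z^{-2+4\delta})$, that is, $z_\parallel\ge2z_Q$. For
$z_Q=2$ both exponents are then at least 4. Through the dynamical scaling form
of the mean voltage this means $y_\perp\ge5/3$ and $y_\parallel\ge3$.

We turn to the proofs. The idea is that detailed balance allows information to
spread along the columns no faster than by diffusion. Phase slips at distant
heights are then independent for a long time, and if they were frequent they
would tilt the lines more than equilibrium permits. To make this exact we
construct trial functions for a variational principle.

Let slab $\ell$ consist of the horizontal plaquettes in layer $\ell$ and the
vertical ones between layers $\ell$ and $\ell+1$, and let $X_\ell$ be its
contribution to $X$. We use functions $F=\sum_\ell b_\ell X_\ell+f(\J)$ with
constant $b_\ell$ and $\|f\|<\infty$. The change $\nabla_pF$ on adding
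$\partial p$ depends on $\J$ only. With $c_p(\J)$ the rate of that move at
$I=0$, put $\cE(F)=\sum_p\langle c_p|\nabla_pF|^2\rangle$. If $\cL$ is the
generator of the dynamics and $V(\J)=\cL X$ is the drift, the Kubo formula
reads
\begin{equation}
\rho=\frac{\beta}{\Omega}
\bigl\{\cE(X)-\bigl(V,(\lambda-\cL)^{-1}V\bigr)\bigr\},
\qquad\lambda=-i\omega .
\label{eq:kubo}
\end{equation}
For real $f$ we have $\cE(X+f)=\cE(X)-2(V,f)-(f,\cL f)$. For $\lambda>0$ the
braces therefore equal the minimum of $\cE(X+f)+\lambda\|f\|^2$, as is
familiar for lattice gases \cite{spohn}. In particular $\rho(0)\ge0$. By the
spectral theorem $\rho-\rho(0)$ is a positive superposition of terms
$\lambda/(\lambda+a)$ with $a>0$. Since $|a-i\omega|\ge(a+|\omega|)/\sqrt2$,
every real $f$ gives
\begin{equation}
|\rho(\omega)|\le\frac{\sqrt2\,\beta}{\Omega}
\bigl\{\cE(X+f)+|\omega|\,\|f\|^2\bigr\}.
\label{eq:var}
\end{equation}

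Next we replace the moves by projectors. Single out one link of each plaquette
$p$. The pairs $(\J,\J+\partial p)$ in which $\J$ is even on that link cover
every configuration once, and so do the pairs in which it is odd. For each of
these pairings $j$, let $P_jF$ be the average of $F$ over the two states of a
pair, with weights proportional to their probabilities $\mu$ and $\mu'$. The
counters $X_\ell$ change along with $\J$. Put $D_j=1-P_j$. Then $P_j^2=P_j$,
and $D_jF$ depends on $\J$ only. On functions of $\J$ the $P_j$ are orthogonal
projectors. A pair contributes $|\nabla_pF|^2\mu\mu'/(\mu+\mu')$ to
$\|D_jF\|^2$. Detailed balance gives
$\mu c_p\le\frac12\min(\mu,\mu')\le\mu\mu'/(\mu+\mu')$, so
\begin{equation}
\cE(F)\le\cD(F)\equiv\sum_j\|D_jF\|^2 .
\label{eq:ED}
\end{equation}
Projectors commute if their plaquettes share no link. A plaquette shares a
link with 12 others, so each $P_j$ commutes with all but at most 25 of the
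rest.

Color the ring of slabs with three colors, neighbors differently, and number
the projectors $1,\dots,N$ one color after another. Define
\[
U_j=P_j\cdots P_1,\quad U_j^\dagger=P_1\cdots P_j,\quad U_0=1,\quad U=U_N,
\quad Q=U^\dagger U .
\]
Let $GF$ be the vector with components $G_jF=D_jU_{j-1}F$ and norm
$\|GF\|^2=\sum_j\|G_jF\|^2$. Then
\begin{equation}
\cD(UF)\le625\,\|GF\|^2,\qquad\|GF\|^2\le4\,\cD(F).
\label{eq:dl}
\end{equation}
These are the detectability lemma \cite{aalv,aav} and its converse
\cite{gao,aav}. We give the proofs because our $F$ need not be normalizable.

For the first, start from $D_iU_iF=0$ and let $j>i$. If $P_j$ commutes with
$P_i$, then $D_iU_jF=P_jD_iU_{j-1}F$ and the norm does not grow. Otherwise
$D_iU_jF=D_iU_{j-1}F-D_iG_jF$ and it grows by at most $\|G_jF\|$. Thus
$\|D_iUF\|$ is at most a sum of 25 terms $\|G_jF\|$. Squaring, using the
Schwarz inequality, and summing over $i$ gives the claim. For the second, the
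function $r_j=F-U_jF$ is the orthogonal sum $D_jF+P_jr_{j-1}$. Hence
$\|r_j\|^2=\|D_jF\|^2+\|r_{j-1}\|^2-\|D_jr_{j-1}\|^2$, and summing over $j$
gives $\sum_j\|D_jr_{j-1}\|^2\le\cD(F)$. Now use $G_jF=D_jF-D_jr_{j-1}$.

A telescoping sum shows that
$1-Q=\sum_jU_{j-1}^\dagger D_jU_{j-1}=G^\dagger G$ on all our functions, where
$G^\dagger$ is the adjoint of $G$ restricted to functions of $\J$. On those
functions $0\le Q\le1$, so also $0\le GG^\dagger\le1$. For odd $m$ define a
Chebyshev polynomial $u$ of degree $(m-1)/2$ and a smoothing operator $S$ by
\[
u(\cos^2\alpha)=\frac{\sin m\alpha}{m\sin\alpha},\qquad S=U\,u(Q).
\]
We have $u(1)=1$, and on $[0,1]$ both $|u|\le1$ and $(1-x)u(x)^2\le m^{-2}$.
From $GQ=(1-GG^\dagger)G$ we get $\|Gu(Q)F\|\le\|GF\|$ for every $F$. For a
function $f(\J)$ we also have
$\|Gu(Q)f\|^2=(f,(1-Q)u(Q)^2f)\le\|f\|^2/m^2$. Writing $F=(F-f)+f$ and using
Eq.~(\ref{eq:dl}), we obtain
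\begin{equation}
\cD(SF)^{1/2}\le50\,\cD(F-f)^{1/2}+\frac{25}{m}\|f\| .
\label{eq:smooth}
\end{equation}
The same holds if some of the projectors are omitted from both $S$ and $\cD$.

The operator $S$ is strictly local. Define the support of $F$ as the set of
slabs containing a move that changes $F$. A projector outside the support
leaves $F$ alone. One inside can add only the two adjacent slabs, because
$P_iF=F$ implies $P_iP_jF=P_jF$ when $P_i$ and $P_j$ commute. Adjacent slabs
have different colors, so $U$ or $U^\dagger$ widens the support by at most
three slabs on each side. Now $S$ is a combination, with coefficients summing
to one, of products of at most $m$ such factors. It follows that $SF$ is
supported within $3m$ of the support of $F$. Telescoping each product shows
also that $SF-F$ is a sum of terms $D_j(\cdots)$ with $j$ in that same region.
Hence $SF-F$ is orthogonal to every function of $\J$ supported outside the
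region, however long ranged the equilibrium correlations are.

We can now prove (A). Let $m$ be the largest odd integer with $6mk\le1$, so
that $1/m\le18k$. For $q$ a multiple of $2\pi/L_z$ put
$\tilde X_q=\sum_\ell e^{iq\ell}X_\ell$ and
\[
\Phi(q)=\cD(S\tilde X_q)+|\omega|\,\|S\tilde X_q-\tilde X_q\|^2 .
\]
By Eqs.~(\ref{eq:var}) and (\ref{eq:ED}),
$|\rho_\perp(\omega)|\le\sqrt2\beta\Phi(0)/\Omega$. Expand $\Phi$ as a double
sum over slabs $\ell,\ell'$. By locality, the terms in which these are more
than $6m$ apart vanish in both parts of $\Phi$. Since $6m<L_z/2$, $\Phi$
extends to all real $q$ as a real trigonometric polynomial of degree at most
$6m$.

A loop normal to $x$ in slab $\ell$ raises $K_\ell$ by one and lowers
$K_{\ell+1}$ by one. No other move changes the $K_\ell$. For allowed $q\ne0$,
$\tilde X_q$ therefore differs from
$a_q=\sum_\ell e^{iq\ell}K_\ell/(1-e^{iq})$ by a quantity that no move
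changes. In particular $S\tilde X_q-\tilde X_q=Sa_q-a_q$ has norm at most
$2\|a_q\|$. Equation (\ref{eq:smooth}) with $f=a_q$ gives
\begin{equation}
\Phi(q)\le\Bigl(\frac{625}{m^2}+4|\omega|\Bigr)
\frac{\Omega\,\chi(q)}{\beta\hat q^2},\qquad\hat q^2=2-2\cos q .
\label{eq:Phi}
\end{equation}

A polynomial of low degree cannot have a narrow peak at $q=0$. Let $|\Phi|$
attain its maximum $\Phi_*$ at the real point $q_*$. Bernstein's inequality
states that $|\Phi''|\le(6m)^2\Phi_*$. Within $k$ of $q_*$ there is an allowed
$q$ with $k\le|q|\le\pi$ (modulo $2\pi$), and there
$\Phi(q)\ge(1-18m^2k^2)\Phi_*\ge\Phi(0)/2$. For $|\omega|\le k^2$,
Eq.~(\ref{eq:Phi}) thus yields
\begin{equation}
|\rho_\perp(\omega)|\le6\times10^5\,k^2\max_{k\le|q|\le\pi}\chi(q)/\hat q^2 .
\label{eq:max}
\end{equation}

It remains to show that the maximum is at $q=k$. Because the defects are
columnar, all layers have the same transfer matrix
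\[
{\sf T}=e^{-\beta H_0/2}\prod_b\Bigl(\sum_{n\in\mathbb Z}
e^{-\beta n^2/2+in(\nabla_b\varphi+\theta_b)}\Bigr)e^{-\beta H_0/2}.
\]
Here $H_0=\sum_{x,y}(J_z^2/2-vJ_z)$, the phases $\varphi$ are conjugate to
$J_z$, and $b$ runs over the horizontal links of a layer. The twist $\theta_b$
equals $\theta_x$ or $\theta_y$, and integrating over both enforces zero net
transverse flux. Each sum over $n$ is positive by Poisson summation, so
${\sf T}$ is Hermitian with positive eigenvalues $t_a$. Inserting $K_\ell$
replaces one factor ${\sf T}$ by $-i\partial{\sf T}/\partial\theta_y$. For
$0<\ell<L_z$ this gives, with a positive constant of proportionality,
\[
-\langle K_0K_\ell\rangle\propto\int d^2\theta\sum_{a,a'}
\bigl|(\partial{\sf T}/\partial\theta_y)_{aa'}\bigr|^2\,
t_a^{\ell-1}\,t_{a'}^{L_z-\ell-1}.
\]
After symmetrizing in $a,a'$ this is a positive superposition of the functions
$\cosh\kappa(\ell-L_z/2)$. Since $\sum_\ell K_\ell=0$, we have
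$\chi(q)=-\beta L^{-2}\sum_\ell\langle K_0K_\ell\rangle(1-\cos q\ell)$. Each
hyperbolic cosine contributes to this sum a positive multiple of
$\hat q^2/(\hat q^2+2\cosh\kappa-2)$. So $\chi(q)/\hat q^2$ decreases with
$|q|$. As $k^2/\hat k^2<1.01$, Eq.~(\ref{eq:A}) follows.

To prove (B) we adapt the argument of Ref.~\cite{gh}. The driven process obeys
detailed balance on the states $(\J,X)$, with weight $\mu e^{\beta IX}$. Use
this weight in the definition of the $P_j$, and let them act on functions
$F=e^{-\beta IX/2}\psi(\J)$, with the inner product taken to be that of the
$\psi$'s. The $P_j$ are again orthogonal projectors with the same commutation
and locality properties. The driven generator $\cL$ is self-adjoint, and
$-(F,\cL F)\le\cD(F)$ as in Eq.~(\ref{eq:ED}). For bounded $\psi$,
\[
(F,e^{t\cL}F)\le\max|\psi|^2\,\bigl\langle e^{-\beta IX(t)/2}\bigr\rangle ,
\]
with equality for $\psi=1$. By the spectral theorem the limit defining
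$\gamma$ exists. Bounded $\psi$ are dense, so $-\cL\ge\gamma$. Equation
(\ref{eq:dl}) gives $\gamma\|UF\|^2\le625(\|F\|^2-\|UF\|^2)$, or
\begin{equation}
0\le Q\le(1+\gamma/625)^{-1}.
\label{eq:Q}
\end{equation}

Now take $F_1=\exp\{\frac12\beta I(\sum_\ell s_\ell K_\ell-X)\}$. A loop
normal to $x$ in slab $\ell$ changes $\sum s_\ell K_\ell-X$ by
$s_\ell-s_{\ell+1}-1$, so $F_1$ is supported within $L_z/8$ of slab 0. Let
$F_2$ be its translate by $\lfloor L_z/2\rfloor$ layers. Both have squared
norm $\cZ$. Also $(F_2,F_1)\ge1$ by Jensen's inequality, since
$\langle K_\ell\rangle=0$. With $n=\lfloor L_z/30\rfloor$ the two supports are
more than $6n$ apart. Locality then gives $(F_2,Q^aF_1)=(F_2,F_1)$ for
$a\le n$. Let $T_{2n}$ be the Chebyshev polynomial of the first kind. The
polynomial $w(x)=T_{2n}(\sqrt{x(1+\gamma/625)})$ has degree $n$, and
$\|w(Q)\|\le1$ by Eq.~(\ref{eq:Q}). Therefore
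\[
\cosh\bigl(2n\operatorname{arcsinh}(\sqrt\gamma/25)\bigr)=w(1)
\le(F_2,w(Q)F_1)\le\cZ ,
\]
which is Eq.~(\ref{eq:B}).

For (C) we return to $I=0$, with $X$ now counting horizontal loops. A
longitudinal phase slip can take place inside a single layer, so it need not
tilt the lines. We therefore compare with a dynamics in which the sample is
cut into blocks. Call the vertical plaquettes of the slabs
$\lfloor ah/2\rfloor$, $a=0,\dots,2M-1$, walls. Those with even $a$ form
family 0 and the others family 1. Let $S_i$ and $\cD_i$ be defined with the
projectors of family $i$ omitted. Let $m$ be the largest odd integer not
exceeding $h/30$, so that $1/m\le90/h$.

Every slab is at a distance of at least $h/4-1/2>6m$ from one of the two
families. Suppose $j$ lies that far from family $i$. Only those $X_\ell$
within $3m$ of $j$ contribute to $D_jSX$ or to $D_jS_iX$. Their supports never
reach a wall of family $i$, so $D_jSX=D_jS_iX$. Hence
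\begin{equation}
\cD(SX)\le\cD_0(S_0X)+\cD_1(S_1X).
\label{eq:walls}
\end{equation}

Family $i$ cuts the sample into $M$ blocks of at most $h+1$ layers. For each
block $B$ let $\psi_B$ be $\phi$ minus its best guess. Let $g$ be the
triangle wave of period 1 and slopes $\pm1$ with $g(\psi)=\psi$ for
$|\psi|\le1/4$. Put $f=\sum_Bg(\psi_B)$, so that $\|f\|\le M/4$. A vertical
move that is not in a wall changes neither $X$, nor any $\phi$, nor $J_z$ on
any face. A horizontal move in $B$ advances both $X/L^2$ and $\psi_B$ by
$1/L^2\le1/8$. It leaves $X/L^2-f$ unchanged if $|\psi_B|\le1/8$ modulo 1, and
changes it by at most $2/L^2$ otherwise. There are $\Omega$ horizontal
plaquettes, so $\cD_i(X/L^2-f)\le4\Omega\varepsilon(h)/L^4$. Equations
(\ref{eq:smooth}) and (\ref{eq:walls}) now give
\[
\cD(SX/L^2)\le2500\left\{\frac{16L_z}{L^2}\,\varepsilon(h)
+\frac{M^2}{16m^2}\right\}.
\]
By Eqs.~(\ref{eq:z}), (\ref{eq:var}), and (\ref{eq:ED}),
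$R_\parallel\le\sqrt2\beta\,\cD(SX/L^2)$. This proves Eq.~(\ref{eq:C}).

How close are the bounds to the observed behavior? Free elastic strings have
$z_Q=2$ and $z=4$, and both $\rho_\perp$ and $\chi$ are proportional to their
density. So the factor 2 in Eq.~(\ref{eq:main}) cannot be raised by an
argument that uses only locality and detailed balance. For the present model
the best estimate, $z=4.6\pm0.3$ \cite{lw}, exceeds the bound by about 15\%.
Experiments give $z=4.9\pm0.2$ with $z_Q=1.9\pm0.2$ in
Tl$_2$Ba$_2$CaCu$_2$O$_8$ \cite{taphuoc}, and $z=5.3\pm0.3$ with
$z_Q\approx2$ in (K,Ba)BiO$_3$ \cite{klein}. The value $z\approx2.2$ reported
for YBa$_2$Cu$_3$O$_7$ \cite{jiang} is impossible for dynamics of our kind
with $z_Q=2$, and lies at the bound for the $z_Q\approx1.1$ found in that
experiment. Simulations with unscreened interactions give $z=1.95\pm0.1$ and
$z_Q=1.25\pm0.1$ \cite{vlw}, which is below the bound. There is no conflict,
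because distant projectors do not commute when the interaction is long ranged.
Our method gives no upper bound on $z$, and it does not decide whether
$z_\perp=z_\parallel$.

In summary, we have proved that the transverse resistivity of the vortex loop
model with columnar defects is bounded by its tilt susceptibility, together
with related inequalities for finite and for longitudinal currents. The
transverse Meissner effect implies zero transverse resistivity. At the
transition, static scaling implies $z_\perp\ge2z_Q$, and $z_\parallel\ge2z_Q$
follows if large fluctuations of the swept area in thin blocks are rare. That
last condition can be tested by a purely equilibrium simulation.

\end{document}
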